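\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=3.5cm, bottom=3.5cm, left=3cm, right=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\e{\varepsilon}
\def\vp{\varphi}
\def\one{\mathbf 1}
\newcommand{\vol}{\operatorname{vol}}

\title[Poisson stability of the curved $n$-body problem]{Poisson stability of almost all motions of up to five bodies in $\S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the curved $n$-body problem on the sphere with arbitrary positive masses. For up to five bodies in $\S^3$, and up to four bodies on $\S^2$, we prove that almost every solution on every energy level exists for all time and returns arbitrarily close to its initial state, in the past and in the future. For any number of bodies, collisions have probability zero, and almost every solution that is singular or non-recurrent in forward time accelerates at least six bodies (five on $\S^2$) to unbounded speeds. The states of given energy and bounded angular momentum have finite Liouville measure if and only if $n\le4$. Thus the five-body problem in $\S^3$ is recurrent although this measure is infinite.
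\end{abstract}

\maketitle

\section{introduction}

In the curved $n$-body problem, point masses move in a space of constant curvature and attract each other through the cotangent potential. We consider the spheres $\S^2$ and $\S^3$. The history of the model and its basic properties can be found in Diacu-P\'erez Chavela-Santoprete \cite{DPS} and Diacu-Stoica-Zhu \cite{DStZ}.

A solution is \emph{Poisson stable} if it exists for all time and comes back arbitrarily close to its initial state again and again. Bodies on a sphere cannot escape, so one may hope that this is the typical behavior. However, Poincar\'e's recurrence theorem does not apply. For $n\ge 3$, every energy level has infinite volume, because a shrinking binary can give an unlimited amount of energy to the other bodies. Moreover, the flow is not complete. Besides collisions there are collision-antipodal singularities, and a fast body may go around the sphere arbitrarily often in a short time.

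In this paper we prove that \emph{almost every solution is Poisson stable if $n\le5$ in $\S^3$ or $n\le4$ on $\S^2$}. There is no restriction on the masses, the energy or the angular momentum. In particular, singularities of all kinds have probability zero in these problems. For arbitrary $n$, we obtain the same conclusion in forward time for the solutions in which at most five (resp.\ four) bodies reach unbounded speeds, and we show that collisions have probability zero. We also determine when the integrals confine the motion to a set of finite volume.

In the Newtonian problem, Poincar\'e \cite{Poi} proved Poisson stability for the restricted three-body problem in a bounded Hill region. For the full problem it fails, since there are open sets of escaping solutions, and Herman \cite{Her} asked whether the nonwandering set is even nowhere dense. That almost every solution exists for all time is the first problem in Simon's list \cite{Sim}. Saari proved that collisions are improbable for all $n$ \cite{Saa71}, and that all singularities are improbable for $n\le4$ \cite{Saa77}. See Fleischer-Knauf \cite{FK2} for more general potentials, and Quaschner \cite{Qua} for singular subsystems of at most four bodies. The results on noncollision singularities start from von Zeipel's theorem, which says that such a motion is unbounded in space. On the sphere there is no such starting point.

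In the curved problem, the study of stability has concentrated on relative equilibria. Mart\'inez-Sim\'o \cite{MS} treated the Lagrangian solutions, Diacu-S\'anchez Cerritos-Zhu \cite{DSZ} three bodies on the equator, and Stoica \cite{Sto} polygons on surfaces of revolution. Yu-Zhu \cite{YZ} proved that an odd regular polygon of equal masses, rotating along the equator of $\S^2$, is Lyapunov stable above an explicit angular velocity and linearly unstable below it. These results describe neighborhoods of particular solutions, while ours concern the whole phase space. The singularities were studied by Diacu \cite{Dia}, who asked whether pseudocollisions occur. Our results do not depend on the answer. We know of no earlier theorem on almost sure global existence or recurrence for $n\ge3$ bodies on the sphere.

We use the principle that a volume preserving flow cannot carry a set of positive measure to infinity through barriers whose flux tends to zero. It goes back to Hopf \cite{Hop} and Saari, and was stated in general by Fleischer-Knauf \cite{FK1}. The work lies in finding the barriers. Those defined by mutual distances alone have too much flux, since a tight binary crosses them at every revolution. We use instead the binding energies of the pairs, in a form that is exactly conserved by the two-body problem on the sphere, together with the sizes of the triples. The large symmetry group of the sphere then removes enough velocity directions to make the flux small.

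\section{The curved $n$-body problem on the sphere and main results}

In this section we fix the notation, define the invariant measure and state the results. Throughout, $d\in\{2,3\}$, $n\ge3$, and the masses $m_1,\dots,m_n$ are arbitrary positive numbers.

\subsection{Equations of motion and the Liouville measure}

Let $q_1,\dots,q_n$ be points of the unit sphere $\S^d\subset\R^{d+1}$, and let $\theta_{ij}$ be their spherical distances. Put
\[
s_{ij}=|q_i\wedge q_j|=\sin\theta_{ij},\qquad U=\sum_{i<j}m_im_j\cot\theta_{ij}.
\]
The singular set $\Delta$ consists of the configurations with some $s_{ij}=0$, that is, $q_i=\pm q_j$. The number $s_{ij}$ is the operator norm of the difference of the orthogonal projections on $\R q_i$ and $\R q_j$. Hence $s_{ik}\le s_{ij}+s_{jk}$. The equations of motion are (cf.\ \cite{DPS,YZ})
\begin{equation}\label{equ:main}
\ddot q_i=\sum_{j\ne i}\frac{m_j\,(q_j-\cos\theta_{ij}\,q_i)}{s_{ij}^3}-|\dot q_i|^2q_i .
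\end{equation}

We describe the velocities by the bivectors $c_i=q_i\wedge\dot q_i\in\Lambda^2\R^{d+1}$. The map $\dot q_i\mapsto c_i$ is an isometry from the tangent space onto the $d$-dimensional space $V(q_i)=q_i\wedge\R^{d+1}$. By \eqref{equ:main},
\begin{equation}\label{equ:c}
\dot c_i=\sum_{j\ne i}m_j\,\tau(q_i,q_j),\qquad \tau(x,y)=\frac{x\wedge y}{|x\wedge y|^3}.
\end{equation}
On $V_q=\bigoplus_iV(q_i)$ we use the Euclidean norm $\|c\|^2=\sum m_i|c_i|^2$ and its Lebesgue measure $dc$. The kinetic energy is $K=\frac12\|c\|^2$. The energy and the angular momentum
\[
H=K-U,\qquad J=\sum_im_ic_i
\]
are first integrals. Note that $J$ has $d(d+1)/2$ components.

Fix $h\in\R$ and let $\Sigma_h=\{H=h\}$. The \emph{Liouville measure} $\lambda$ of $\Sigma_h$ is given by
\[
\int f\,d\lambda=\int\Big(\int_{V_q}f\,d\omega_q\Big)dq,\qquad d\omega_q=\delta\big(K-h-U(q)\big)\,dc .
\]
Here $\omega_q$ is the surface measure of the sphere $\{K=h+U(q)\}$ divided by its radius, and $\omega_q=0$ if $h+U(q)\le0$. The measure $\lambda$ is finite on compact sets and is preserved by the flow $\vp_t$. We denote by $t^+(x)\in(0,\infty]$ the forward existence time of the state $x=(q,c)$.

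\begin{definition}
A state $x$ is \emph{positively Poisson stable} if $t^+(x)=\infty$ and $\vp_{t_k}(x)\to x$ for some sequence $t_k\to+\infty$. It is \emph{Poisson stable} if the same also holds in backward time. The solution \emph{ends in a collision} if $t^+(x)<\infty$ and $q(t)$ converges, as $t\to t^+(x)$, to a configuration without antipodal pairs.
\end{definition}

We measure the size of a set $I$ of bodies by $D_I=\max_{i,j\in I}s_{ij}$. The \emph{internal energy} of a pair is
\begin{equation}\label{equ:e}
e_{ij}=\frac{\mu_{ij}}2|c_i-c_j|^2-m_im_j\cot\theta_{ij},\qquad \mu_{ij}=\frac{m_im_j}{m_i+m_j}.
\end{equation}
If $e_{ij}$ is negative, $-e_{ij}$ is the \emph{binding energy} of the pair.

\begin{proposition}\label{prop:pair}
Along every solution, $|\dot s_{ij}|\le|c_i-c_j|$ and
\begin{equation}\label{equ:edot}
\dot e_{ij}=\mu_{ij}\sum_{k\ne i,j}m_k\,\big\langle c_i-c_j,\ \tau(q_i,q_k)-\tau(q_j,q_k)\big\rangle .
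\end{equation}
\end{proposition}

\begin{proof}
We have $\langle c_i,q_i\wedge q_j\rangle=\dot q_i\cdot q_j$. Hence $\frac d{dt}\cos\theta_{ij}=\langle c_i-c_j,q_i\wedge q_j\rangle$. This gives $|\dot\theta_{ij}|\le|c_i-c_j|$ and $\frac d{dt}\cot\theta_{ij}=\langle c_i-c_j,\tau(q_i,q_j)\rangle$. By \eqref{equ:c}, the mutual interaction contributes $(m_i+m_j)\tau(q_i,q_j)$ to $\dot c_i-\dot c_j$. Its contribution to $\dot e_{ij}$ cancels that of the potential term, and \eqref{equ:edot} remains.
\end{proof}

So the internal energy is changed only by the tidal forces of the other bodies, however fast the pair travels around the sphere.

\subsection{Main results}

Set
\[
\nu_2=4,\qquad \nu_3=5 .
\]
In all the statements the energy $h$ is arbitrary, and ``almost every'' refers to $\lambda$.

\begin{theorem}\label{thm:poisson}
If $n\le\nu_d$, then almost every state in $\Sigma_h$ is Poisson stable. In particular, almost every solution exists for all $t\in\R$.
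\end{theorem}

\begin{corollary}\label{cor:generic}
If $n\le\nu_d$, the Poisson stable states form a dense $G_\delta$ set of full measure in the phase space. Every state is nonwandering.
\end{corollary}

Thus Herman's question has a negative answer on the sphere for these $n$, in the strongest sense. As an example, take the triangle or the pentagon of \cite{YZ} in $\S^3$, rotating more slowly than the critical velocity. It is linearly unstable. Nevertheless, almost every solution that starts near it comes back near it at arbitrarily large times.

Theorem \ref{thm:poisson} is a consequence of the first part of the following result, which holds for any number of bodies.

\begin{theorem}\label{thm:all}
Let $n\ge3$. Almost every $x\in\Sigma_h$ has the following properties.
\begin{enumerate}
\item If $x$ is not positively Poisson stable, then $\sup_{0\le t<t^+(x)}|\dot q_i(t)|=\infty$ for at least $\nu_d+1$ of the bodies.
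\item If $t^+(x)<\infty$, then $\int_0^{t^+(x)}K\,dt=\infty$, and the solution does not end in a collision.
\end{enumerate}
\end{theorem}

The barriers also limit the rate at which binaries can harden and triples can shrink.

\begin{theorem}\label{thm:rate}
Let $n\le\nu_d$ and $\gamma>d-1$. For almost every solution in $\Sigma_h$ and all sufficiently large $t$, we have $e_{ij}(t)\ge-t^{\gamma}$ for every pair and $D_T(t)\ge t^{-\gamma}$ for every triple $T$.
\end{theorem}

For gravitating particles in a box, the volume of an energy level is known to be infinite as soon as $n\ge3$, see Padmanabhan \cite{Pad}. On the sphere, bounding the angular momentum moves this threshold.

\begin{theorem}\label{thm:volume}
For every $M>0$, the invariant set $\Sigma_h\cap\{|J|\le M\}$ has finite measure if and only if $n\le4$. If $n\le4$, almost every solution spends a positive fraction of its time in each neighborhood of its initial state.
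\end{theorem}

\section{proof of the main results}

Multiplying all masses by a constant amounts to a rescaling of time, so we assume $m_i\le\frac12$. The \textbf{notation} $A\lesssim B$ means $A\le CB$, where $C$ depends only on the masses, on $h$, and on the bound $M$ when there is one. We shall often use that $\{x\in\S^d:|x\wedge y|\le r\}$ has volume $\lesssim r^d$.

We need three general lemmas. The first is the flux principle of \cite{Hop,FK1}, in a form that also gives recurrence. Let $\mathcal S\subset\Sigma_h$ be a Borel set that is invariant in forward time. A Borel set $W\subset\mathcal S$ is called \emph{$L$-wandering} if $\vp_t(x)\notin W$ whenever $x\in W$ and $L\le t<t^+(x)$. For example, every Borel subset of $\mathcal S\cap\{t^+\le L\}$ is $L$-wandering.

\begin{lemma}\label{lem:flux}
\emph{(a)} If $W$ is $L$-wandering and $f\ge0$ is a Borel function, then
\begin{equation}\label{equ:wander}
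\int_W\int_0^{t^+(x)}f(\vp_tx)\,dt\,d\lambda(x)\le L\int_{\mathcal S}f\,d\lambda .
\end{equation}
\emph{(b)} Suppose there are continuous functions $\psi_k:\Sigma_h\to[0,1]$ with compact support, and Borel functions $w^{(k)}\ge0$, such that $\psi_k\to1$ pointwise, $\int_{\mathcal S}w^{(k)}d\lambda\to0$, and
\[
|\psi_k(\vp_tx)-\psi_k(x)|\le\int_0^tw^{(k)}(\vp_sx)\,ds\qquad\text{for }0\le t<t^+(x).
\]
Then almost every $x\in\mathcal S$ is positively Poisson stable.
\end{lemma}

\begin{proof}
(a) Let $W_t=\vp_t(W\cap\{t^+>t\})\subset\mathcal S$. The left side of \eqref{equ:wander} equals $\int_0^\infty\int_{W_t}f\,d\lambda\,dt$. If a point lies in both $W_t$ and $W_{t'}$, then $|t-t'|<L$. Fubini's theorem gives the claim.

(b) We first show that every $L$-wandering set $W$ is null. By (a) with $f=\psi_k$, the integral of $\psi_k$ along the forward orbit is finite for almost every $x\in W$. If $t^+(x)=\infty$, this gives $\liminf_{t\to t^+(x)}\psi_k(\vp_tx)=0$. If $t^+(x)<\infty$, the same is true because the solution leaves every compact set. Hence $\psi_k(x)\le\int_0^{t^+(x)}w^{(k)}(\vp_tx)\,dt$ almost everywhere on $W$. By (a) again,
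\[
\int_W\psi_k\,d\lambda\le L\int_{\mathcal S}w^{(k)}d\lambda\longrightarrow0 ,
\]
and Fatou's lemma gives $\lambda(W)=0$.

Now let $L$ run over the positive integers and $O$ over a countable base of open sets. The sets $\mathcal S\cap\{t^+\le L\}$ and
\[
\{x\in\mathcal S\cap O:\ t^+(x)=\infty,\ \vp_tx\notin O\text{ for all }t\ge L\}
\]
are $L$-wandering, hence null. Every other point of $\mathcal S$ is positively Poisson stable.
\end{proof}

The second lemma expresses the gain from the conservation of energy.

\begin{lemma}\label{lem:disc}
Let $B\subset V_q$ be a compact convex set containing a two-dimensional disc of radius $a$ centered at the origin. Then $\omega_q(B)\lesssim a^{-2}\vol(B)$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the plane of the disc, and $B'$ the orthogonal projection of $B$ on $\Pi^\perp$. On each plane parallel to $\Pi$, the measure $\delta(K-\text{const})$ has total mass at most $2\pi$. Thus $\omega_q(B)\le2\pi\vol(B')$. The sum of $B$ and the disc has volume at least $\pi a^2\vol(B')$, and it is contained in $2B$.
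\end{proof}

The third lemma expresses the gain from the conservation of angular momentum.

\begin{lemma}\label{lem:two}
Let $x,y\in\S^d$ and $s=|x\wedge y|>0$.

\emph{(a)} Let $b$ be a bivector. The set of $(c,c')\in V(x)\times V(y)$ such that $|c+c'-b|\le M$ and $c$ lies in a given ball of radius $R$ has volume $\lesssim R\,s^{1-d}$.

\emph{(b)} Let $P$ be the orthogonal projection on $V(y)$. Then $|c-Pc|\le s|c|$ for $c\in V(x)$.
\end{lemma}

\begin{proof}
Let $u=x\wedge y/s$, and let $z_1,\dots,z_{d-1}$ be an orthonormal basis of $\{x,y\}^\perp$. Then $\{u,x\wedge z_\alpha\}$ and $\{u,y\wedge z_\alpha\}$ are orthonormal bases of $V(x)$ and $V(y)$. The line $\R u$ and the planes spanned by $x\wedge z_\alpha$ and $y\wedge z_\alpha$ are mutually orthogonal. In each of these planes, the two unit vectors make an angle whose sine is $s$. This proves (b). In (a), the two coordinates with index $\alpha$ lie in an ellipse of area $\pi M^2/s$, and the two coordinates along $u$ lie in a parallelogram of area $4RM$.
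\end{proof}

\subsection{The barriers}\label{sec:barrier}

Let $E\ge2$ and $\e=1/E$. We consider the closed region
\[
\mathcal R_E=\{x\in\Sigma_h:\ D_T\ge\e\text{ for all triples }T,\quad e_{ij}\ge-2E\text{ for all pairs }\{i,j\}\}.
\]
Denote by $\mathcal Q_E$ the set of configurations with $D_T\ge\e$ for all triples.

Let $\chi:\R\to[0,1]$ be $0$ on $(-\infty,1]$, $1$ on $[2,\infty)$ and linear in between. For $0<\rho<\e/4$ define
\[
\psi_E=\prod_T\chi(D_T/\e)\prod_{i<j}\chi(3+e_{ij}/E),\qquad
\psi_{E,\rho}=\psi_E\prod_{i<j}\chi(s_{ij}/\rho).
\]
Both functions are locally Lipschitz and vanish outside $\mathcal R_E$. The support of $\psi_{E,\rho}$ is compact, since $U$ and $K=h+U$ are bounded where all $s_{ij}\ge\rho$. Define three functions to be zero outside $\mathcal R_E$, and on $\mathcal R_E$ by
\begin{align*}
w_1&=E\sum_T\one_{\{D_T\le2\e\}}\max_{i,j\in T}|c_i-c_j|,\\
w_2&=\e\sum_{i<j}\one_{\{e_{ij}\le-E\}}\,|\dot e_{ij}|,\\
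w_3&=\rho^{-1}\sum_{i<j}\one_{\{s_{ij}\le2\rho\}}\,|c_i-c_j| .
\end{align*}
By Proposition \ref{prop:pair}, along every solution and for almost all $t$,
\begin{equation}\label{equ:psidot}
|\dot\psi_E|\le w_1+w_2,\qquad |\dot\psi_{E,\rho}|\le w_1+w_2+w_3 .
\end{equation}

Fix $M>0$ and a set $F$ of $f=\min(n,\nu_d)\ge3$ bodies. These are the bodies that are allowed to be fast. Let
\[
\mathcal S(F,M)=\{x\in\Sigma_h:\ |J|\le M,\ \ |c_a(t)|\le M\text{ for all }a\notin F,\ 0\le t<t^+(x)\}.
\]
This set is closed and invariant in forward time. The main estimate is the following.

\begin{proposition}\label{prop:main}
We have
\[
\int_{\mathcal S(F,M)}(w_1+w_2)\,d\lambda\lesssim
\begin{cases}E^{-1}&\text{if }d=2,\\ E^{-1/2}\log E&\text{if }d=3.\end{cases}
\]
For fixed $E$, we have $\int_{\Sigma_h}w_3\,d\lambda\to0$ as $\rho\to0$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:main}}

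\begin{proof}
\emph{Part 1. The velocities in $\mathcal R_E$.} Let $q\in\mathcal Q_E$. We call a pair \emph{close} if $s_{ij}<\e/2$. Its two bodies may be near each other or nearly antipodal. Close pairs are disjoint, since otherwise some triple would have $D_T<\e$. The close pairs and the remaining single bodies are called \emph{clusters}. For a cluster $A$ let $m_A=\sum_{i\in A}m_i$ and $J_A=\sum_{i\in A}m_ic_i$.

The kinetic energy of a pair $A=\{i,j\}$ is $|J_A|^2/(2m_A)+\frac12\mu_{ij}|c_i-c_j|^2$. A pair that is not close has $|\cot\theta_{ij}|\le2E$. Hence the energy relation gives
\[
\sum_A\frac{|J_A|^2}{2m_A}+\sum_{\{i,j\}\text{ close}}e_{ij}\lesssim E .
\]
In $\mathcal R_E$ every term on the left is at least $-2E$, so every term is $\lesssim E$. For a close pair, \eqref{equ:e} then gives $|c_i-c_j|^2\lesssim E+1/s_{ij}\lesssim1/s_{ij}$. We conclude that, with a constant $C_0$ independent of $E$,
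\begin{equation}\label{equ:vel}
\begin{cases}
|J_A|\le C_0\sqrt E&\text{for every cluster }A,\\
|c_i|,\,|c_j|\le C_0\,s_{ij}^{-1/2}&\text{for every close pair }\{i,j\}.
\end{cases}
\end{equation}
Put
\[
\Gamma(q)=\prod_{\{i,j\}\text{ close}}(\e/s_{ij})^{1/2}\ge1 .
\]
Then all velocities in $\mathcal R_E$ satisfy $|c_i|\lesssim\sqrt E\,\Gamma$.

\emph{Part 2. Integration over the velocities.} Let $B_q$ be the set of $c\in V_q$ that satisfy \eqref{equ:vel}, $|J|\le M$, and $|c_a|\le M$ for $a\notin F$. It is compact and convex, and it contains the fiber of $\mathcal S(F,M)\cap\mathcal R_E$ over $q$. We claim that
\begin{equation}\label{equ:fiber}
\omega_q(B_q)\lesssim E^{(d(f-2)-1)/2}\,D_F^{1-d}\,\Gamma^d .
\end{equation}

Choose $k,l\in F$ with $s_{kl}=D_F$. Since $F$ contains a triple, $s_{kl}\ge\e$, so $k$ and $l$ lie in different clusters. Choose one body in each cluster as its \emph{head}, in such a way that $k$ and $l$ are heads. We bound the range of each velocity given the preceding ones, in the following order.

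First come the bodies that are not heads. Such a body lies in a close pair $\{i,j\}$, and its velocity ranges over a set of volume $\lesssim s_{ij}^{-d/2}=E^{d/2}(\e/s_{ij})^{d/2}$.

Next come the heads other than $k$ and $l$. By the bound on $J_A$, each of their velocities ranges over a ball of volume $\lesssim E^{d/2}$. In both steps, for a body outside $F$ we use instead the ball of radius $M$, whose volume is $\lesssim1$.

Last comes the pair $(c_k,c_l)$. Here $c_k$ lies in a ball of radius $\lesssim\sqrt E$, and $|J|\le M$. Lemma \ref{lem:two}(a), applied to $(m_kc_k,m_lc_l)$, gives a volume $\lesssim\sqrt E\,D_F^{1-d}$. Altogether,
\[
\vol(B_q)\lesssim E^{(d(f-2)+1)/2}\,D_F^{1-d}\,\Gamma^d .
\]

The subspace $\{J=0,\ c_a=0\text{ for }a\notin F\}$ of $V_q$ has dimension at least $3d-d(d+1)/2=3$. Its vectors of norm at most a small multiple of $\sqrt E$ satisfy \eqref{equ:vel}. Thus $B_q$ contains a disc of radius $\gtrsim\sqrt E$ centered at the origin, and Lemma \ref{lem:disc} gives \eqref{equ:fiber}.

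\emph{Part 3. Integration over the positions.} For a set $I$ of bodies, define a function $G_I$ of their positions as follows. It is zero if some triple in $I$ has size less than $\e$. Otherwise it is the product of $(\e/s_{ij})^{(d+1)/2}$ over the pairs in $I$ with $s_{ij}<\e/2$. For the set of all bodies we get $G=\one_{\mathcal Q_E}\Gamma^{d+1}$. Since close pairs are disjoint, for $l\in I$ we have
\begin{equation}\label{equ:peel}
G_I\le G_{I\setminus\{l\}}\Big(1+\sum_{a\in I\setminus\{l\}}\one_{\{s_{al}<\e/2\}}(\e/s_{al})^{(d+1)/2}\Big).
\end{equation}
As $(d+1)/2<d$, each term of the sum has integral $\lesssim\e^d$ with respect to $q_l$. Removing one body at a time, we obtain for every set $T$ of bodies
\begin{equation}\label{equ:G}
\int G\,dq_{T^c}\lesssim G_T ,
\end{equation}
where $dq_{T^c}$ denotes integration over the positions of the other bodies.

Let $\beta=(d(\nu_d-2)-1)/2$. That is, $\beta=3/2$ if $d=2$, and $\beta=4$ if $d=3$. We claim that for every triple $T$,
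\begin{equation}\label{equ:master}
\int\one_{\mathcal Q_E}\,\Gamma\,\omega_q(B_q)\,dq_{T^c}\lesssim E^\beta\,G_T .
\end{equation}

Suppose first that $f=3$. We use $D_F\ge\e$ in \eqref{equ:fiber}. The resulting power of $E$ is $3(d-1)/2\le\beta$, and \eqref{equ:G} gives the claim.

Suppose now that $f\ge4$. Choose $l\in F\setminus T$ and $k\in F\setminus\{l\}$. On $\mathcal Q_E$ we have $D_F\ge\max(\e,s_{kl})$. We remove the body $l$ first. The product of $\max(\e,s_{kl})^{1-d}$ and the bracket in \eqref{equ:peel} has integral
\[
\lesssim\int s_{kl}^{1-d}\,dq_l+\e^{1-d}\e^d\lesssim1 .
\]
We then remove the other bodies as before, and \eqref{equ:master} follows from \eqref{equ:fiber} and $f\le\nu_d$.

\emph{Part 4. The flux due to small triples.} By Part 1, the term of $w_1$ belonging to $T$ is $\lesssim E^{3/2}\,\Gamma\,\one_{\{D_T\le2\e\}}$. The integral of $G_T$ over $\{D_T\le2\e\}$ is $\lesssim\e^{2d}$. Hence \eqref{equ:master} gives
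\[
\int_{\mathcal S(F,M)}w_1\,d\lambda\lesssim E^{\beta+3/2-2d}.
\]
This is $E^{-1}$ for $d=2$, and $E^{-1/2}$ for $d=3$.

\emph{Part 5. The flux due to hardening binaries.} Consider a state in $\mathcal R_E$ with $e_{ij}\le-E$. Since $m_im_j\le1/4$, we have $\cot\theta_{ij}\ge4E$. Therefore
\[
s_{ij}\le\e/4,\qquad |q_i-q_j|\le\sqrt2\,s_{ij},\qquad |c_i-c_j|\lesssim s_{ij}^{-1/2}.
\]
Let $k$ be a third body and $T=\{i,j,k\}$. From $D_T\ge\e$ and the triangle inequality, $s_{ik},s_{jk}\ge3\e/4$. For $x$ on the segment from $q_i$ to $q_j$ in $\R^{d+1}$, it follows that
\[
|x\wedge q_k|\ge s_{ik}-\sqrt2\,\e/4\ge s_{ik}/2 .
\]
The derivative of $x\mapsto\tau(x,q_k)$ is $\lesssim|x\wedge q_k|^{-3}$. Hence $|\tau(q_i,q_k)-\tau(q_j,q_k)|\lesssim s_{ij}\,s_{ik}^{-3}$, and by \eqref{equ:edot},
\[
\e\,|\dot e_{ij}|\lesssim\e\,s_{ij}^{1/2}\sum_{k\ne i,j}s_{ik}^{-3}\le\e^{3/2}\sum_{k\ne i,j}s_{ik}^{-3}.
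\]
To the term with index $k$ we apply \eqref{equ:master} with $T=\{i,j,k\}$. Here $G_T\le(\e/s_{ij})^{(d+1)/2}$, and the integral of this function over $s_{ij}\le\e/4$ is $\lesssim\e^d$. Thus
\[
\int_{\mathcal S(F,M)}w_2\,d\lambda\lesssim E^{\beta-3/2-d}\int_{\{s_{ik}\ge3\e/4\}}s_{ik}^{-3}\,dq_k .
\]
The last integral is $\lesssim E$ for $d=2$, and $\lesssim\log E$ for $d=3$. This gives $E^{-1}$ and $E^{-1/2}\log E$ respectively, and proves the first statement.

\emph{Part 6. The flux due to near collisions of two bodies.} In this part $E$ is fixed, and the constants may depend on it. Let $B_q'\subset V_q$ be the convex set defined by \eqref{equ:vel} alone. As in Part 2, $\vol(B_q')\lesssim\Gamma^d$.

Suppose that $s_{ij}\le2\rho$, so that $\{i,j\}$ is a close pair. Consider the $d$-dimensional subspace of $V_q$ on which
\begin{equation}\label{equ:relative}
m_jc_j=-m_iPc_i,\qquad c_a=0\quad(a\ne i,j),
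\end{equation}
where $P$ is the projection on $V(q_j)$. By Lemma \ref{lem:two}(b), $|m_ic_i+m_jc_j|\le s_{ij}|c_i|$ on this subspace. So $B_q'$ contains a disc of radius $\gtrsim s_{ij}^{-1/2}$ centered at the origin. Lemma \ref{lem:disc} gives $\omega_q(B_q')\lesssim s_{ij}\Gamma^d$.

Since $|c_i-c_j|\lesssim\Gamma$, formula \eqref{equ:G} with $T=\{i,j\}$ yields
\[
\int w_3\,d\lambda\lesssim\rho^{-1}\sum_{i<j}\int_{\{s_{ij}\le2\rho\}}s_{ij}^{1-(d+1)/2}\,dq_i\,dq_j\lesssim\rho^{(d-1)/2}.
\]
This tends to zero with $\rho$, which completes the proof.
\end{proof}

\subsection{Recurrence}

\begin{proof}[Proof of Theorem \ref{thm:all}(1)]
Take $E_k\to\infty$. By Proposition \ref{prop:main}, we can choose $\rho_k<1/(4E_k)$ so small that the integral of the corresponding $w_3$ is less than $1/k$. The functions $\psi_k=\psi_{E_k,\rho_k}$ have compact support and tend to $1$ pointwise. By \eqref{equ:psidot} and Proposition \ref{prop:main}, Lemma \ref{lem:flux}(b) applies to $\mathcal S(F,M)$ with $w^{(k)}=w_1+w_2+w_3$. So almost every point of $\mathcal S(F,M)$ is positively Poisson stable.

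If at most $\nu_d$ bodies have unbounded speed along the forward orbit of $x$, then $x\in\mathcal S(F,M)$ for some $F$ and some integer $M$. There are countably many such sets, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson} and Corollary \ref{cor:generic}]
If $n\le\nu_d$, Theorem \ref{thm:all}(1) says that almost every state is positively Poisson stable. The involution $(q,c)\mapsto(q,-c)$ preserves $\lambda$ and reverses time. This proves the theorem.

Integrating over $h$, we see that the Poisson stable states have full measure in the phase space, so they are dense. For each integer $k\ge1$, the following condition on $x$ is open: the orbit is defined, and is at distance less than $1/k$ from $x$, at some time $t>k$ and at some time $t'<-k$. The Poisson stable states are the intersection of these open sets. Finally, the nonwandering set is closed and contains them.
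\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $F$ be the set of all bodies, so that $\mathcal S=\mathcal S(F,M)=\Sigma_h\cap\{|J|\le M\}$. Let $Z\subset\mathcal S$ be compact. For large $E$ we have $\psi_E=1$ on $Z$. By \eqref{equ:psidot}, if a solution starts in $Z$ and leaves $\mathcal R_E$ by the time $t$, the integral of $w_1+w_2$ along it over $[0,t]$ is at least $1$. Since $\lambda$ is invariant, such initial states have measure at most
\[
t\int_{\mathcal S}(w_1+w_2)\,d\lambda\lesssim t\,E^{-1/(d-1)}\log E .
\]
Take $t=2^{k+1}$ and $E=2^{k\gamma-1}$. These bounds are summable in $k$, because $\gamma>d-1$. By the Borel-Cantelli lemma, for almost every $x\in Z$ and all large $k$, the solution lies in $\mathcal R_E$ during $[2^k,2^{k+1}]$. This gives both inequalities. The constants introduced by normalizing the masses are absorbed by starting from a slightly smaller $\gamma$.
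\end{proof}

\subsection{Improbability of collisions}

The following argument is in the spirit of Saari \cite{Saa71}.

\begin{proof}[Proof of Theorem \ref{thm:all}(2)]
\emph{Part 1.} We show that the states with $t^+<\infty$ and $\int_0^{t^+}K\,dt<\infty$ form a null set. For such a state, each $q_i(t)$ has a limit $a_i$ as $t\to t^+$. Partition the bodies into groups according to the relation $a_i=\pm a_j$. The limit configuration lies in $\Delta$, so the number $p$ of groups is less than $n$. For each group $A$, the bivector $J_A=\sum_{i\in A}m_ic_i$ is bounded on $[0,t^+)$, because by \eqref{equ:c} its derivative involves only the interactions with other groups.

It is enough to consider the set $W$ of these states for which the partition is fixed, $t^+\le L$, and $|J_A|\le M$ on $[0,t^+)$ for all $A$. This set is $L$-wandering. For $\eta,\sigma\in(0,1)$, let $Z_{\eta,\sigma}\subset\Sigma_h$ be defined by
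\[
K\le\eta/\sigma,\qquad D_A\le\sqrt{\eta\sigma}\quad\text{and}\quad|J_A|\le M\quad\text{for all groups }A .
\]
Fix $\eta$ and $x\in W$. As $\sigma\to0$, the integral of $K$ over $[t^+-\sigma,t^+)$ tends to zero. By the Cauchy-Schwarz inequality, $|q_i(t)-a_i|=o(\sqrt\sigma)$ on this interval. By Chebyshev's inequality, $K\le\eta/\sigma$ on at least half of it when $\sigma$ is small. So for all small $\sigma$, the solution spends a time at least $\sigma/2$ in $Z_{\eta,\sigma}$. Fatou's lemma and \eqref{equ:wander}, with $\mathcal S=\Sigma_h$, give
\[
\lambda(W)\le2L\,\liminf_{\sigma\to0}\sigma^{-1}\lambda(Z_{\eta,\sigma}).
\]

Let $N=d(n-p)\ge2$. The positions allowed in $Z_{\eta,\sigma}$ have volume $\lesssim(\eta\sigma)^{N/2}$. For each of them, the inequalities on $K$ and the $J_A$ define a convex set of velocities of volume $\lesssim(\eta/\sigma)^{N/2}$. Take two bodies $i,j$ in one group. Since $s_{ij}\sqrt{\eta/\sigma}\le\eta\le1$, this convex set contains a disc of radius $\gtrsim\sqrt{\eta/\sigma}$ in the subspace \eqref{equ:relative}. By Lemma \ref{lem:disc},
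\[
\lambda(Z_{\eta,\sigma})\lesssim(\eta\sigma)^{N/2}(\eta/\sigma)^{N/2-1}=\eta^{N-1}\sigma .
\]
Hence $\lambda(W)\lesssim L\eta^{N-1}$ for every $\eta$, and $W$ is null.

\emph{Part 2.} It remains to show that $\int_0^{t^+}K\,dt<\infty$ for a solution that ends in a collision. Let $a_i=\lim q_i(t)$ and $\Phi=\sum m_i(1-a_i\cdot q_i)$. Then $\Phi\ge0$ and $\Phi\to0$. By \eqref{equ:main},
\[
\ddot\Phi=\sum_im_i|\dot q_i|^2\,a_i\cdot q_i-\sum_i\sum_{j\ne i}\frac{m_im_j\;a_i\cdot(q_j-\cos\theta_{ij}\,q_i)}{s_{ij}^3}.
\]
A pair with $a_i\ne a_j$ contributes a bounded amount to the double sum, since $a_i\ne-a_j$. A pair with $a_i=a_j$ contributes
\[
m_im_j\,\frac{(1-\cos\theta_{ij})\;a_i\cdot(q_i+q_j)}{s_{ij}^3}=(1+o(1))\,m_im_j\cot\theta_{ij},
\]
and all these terms are positive near $t^+$. Using $U=K-h$, we get $\ddot\Phi=(1+o(1))K+O(1)$. If the integral of $K$ were infinite, $\dot\Phi$ would tend to $+\infty$. This contradicts $\Phi\ge0$ and $\Phi\to0$.
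\end{proof}

\subsection{Proof of Theorem \ref{thm:volume}}

\begin{proof}
Let $n\le4$. Given $q$, let $\{i,j\}$ be a pair with the smallest $s_{ij}$, and let $\{k,l\}$ be any other pair. Since $h+U\lesssim1/s_{ij}$, the fiber of our set over $q$ lies in a convex set
\[
B=\{c\in V_q:\ |J|\le M,\ \|c\|\le C\,s_{ij}^{-1/2}\}.
\]
By Lemma \ref{lem:two}(a), $\vol(B)\lesssim s_{kl}^{1-d}\,s_{ij}^{-(d(n-2)+1)/2}$. The kernel of $J$ has dimension at least $3$, so $B$ contains a disc of radius $Cs_{ij}^{-1/2}$ centered at the origin. By Lemma \ref{lem:disc},
\[
\omega_q(B)\lesssim s_{kl}^{1-d}\,s_{ij}^{-(d(n-2)-1)/2}\le s_{kl}^{1-d}\,s_{ij}^{1/2-d}.
\]
One of $k,l$ is not in $\{i,j\}$. Integrating over that body first, we see that the right side is integrable. So the measure is finite.

By Theorem \ref{thm:poisson}, the flow is defined for all time on a subset of full measure, and Birkhoff's ergodic theorem applies. For each set $O$ of a countable base, the time average of $\one_O$ exists and is positive at almost every point of $O$. This proves the last statement.

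Let $n\ge5$. Consider configurations in which $q_1$ is very near $q_2$, while all other $s_{ij}$ stay above a fixed positive number. There $h+U$ is comparable to $1/s_{12}$. Let $r=dn-d(d+1)/2$, and choose an $r$-dimensional subspace $Y\subset V_q$ on which $J=0$. Write $c=y+z$ with $y\in Y$ and $z\in Y^\perp$. Then $|J|\le M$ as soon as $\|z\|\le z_0$, for some $z_0>0$ independent of $q$. For each such $z$, the mass of $\delta(K-h-U)$ on $Y+z$ is a constant times $(h+U-\|z\|^2/2)^{r/2-1}$. Hence
\[
\omega_q(\{|J|\le M\})\gtrsim s_{12}^{-(r/2-1)} .
\]
For $d=2$ the exponent $r/2-1$ equals $n-5/2>2$. For $d=3$ it equals $3n/2-4>3$. In both cases the integral over $q_1$ diverges.
\end{proof}

\begin{remark}
The following count is only heuristic, but it suggests that $\nu_3=5$ is the true threshold for recurrence in $\S^3$. By the last computation, for large $n$ the states with bounded angular momentum and one binary of size about $1/E$ have measure of order $E^{n-9/2}$ on $\S^2$, and $E^{(3n-14)/2}$ in $\S^3$. A third body, moving with speed $\sqrt E$, meets such a binary at a rate of order $E^{3/2-d}$. The resulting flux is of order
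\[
E^{\,n-5}\quad\text{on }\S^2,\qquad E^{(3n-17)/2}\quad\text{in }\S^3 .
\]
It tends to zero exactly when $n\le\nu_d$. For $n\ge6$ it grows, and we expect a set of positive measure of solutions in which a binary hardens forever, as Heggie's law in stellar dynamics suggests \cite{Heg}. We have not proved this. We also leave open the borderline case of five bodies on $\S^2$, and whether almost every solution exists for all time when $n>\nu_d$.
\end{remark}

\end{document}
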